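\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\Gl}{\mathrm{gl}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\witt}{\mathfrak{witt}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\vfi}{\varphi}

\begin{document}

\title{Central extensions of the derived Witt algebra and homology of the
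vector fields Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\witt_n$ be the differential graded Lie algebra of derived sections of the
tangent sheaf of $\bbC^n\setminus\{0\}$. We classify its central extensions, the
$n$-dimensional Virasoro algebras, for every $n\geq2$. They correspond bijectively
to the invariant polynomials of degree $n+1$ on $\Gl(n)$, and each is given by a
residue. The proof uses the filtration with respect to the subalgebra of polynomial
vector fields and a vanishing theorem for the homology of this subalgebra.
\end{abstract}

\section{Introduction and the Main Theorem}

Let $X=\bbC^n$, let $T$ be its tangent sheaf and $W$ the Lie algebra of polynomial
vector fields on $X$.

For $n=1$, the vector fields with a pole at the origin form the Witt algebra. Its
second cohomology space is one-dimensional, and the corresponding central extension
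is the Virasoro algebra (see \cite{Fuc}). For $n\geq2$, every vector field on
$X\setminus\{0\}$ extends to $X$. The polar parts are found in the higher sheaf
cohomology of $T$, and the Witt algebra becomes a differential graded (dg) Lie
algebra. This article determines its central extensions.

We assume throughout that $n\geq2$.

\subsection{The derived Witt algebra}\label{Def}

We use the model of \cite{FHK}. Take a second set of variables $w_1,\ldots,w_n$.
Let $A^k$ be the space of $k$-forms in $dw_1,\ldots,dw_n$, with coefficients in
$\bbC[z,w][(z\cdot w)^{-1}]$ homogeneous of degree $-k$ in $w$, whose contraction
with $\sum w_a\,\partial/\partial w_a$ is zero. With the differential
$\bar\partial=\sum dw_a\,\partial/\partial w_a$, this is a commutative dg algebra
$A$. It lies in degrees $0,\ldots,n-1$ and represents
$R\Gamma(X\setminus\{0\},\cO)$. The derivations
$\partial_a=\partial/\partial z_a$ act on it. Put
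\begin{equation}\label{Witt}
\witt_n=\bigoplus_{a=1}^nA\,\partial_a,\qquad
[\alpha\partial_a,\beta\partial_b]
=\alpha(\partial_a\beta)\,\partial_b-(\partial_b\alpha)\beta\,\partial_a .
\end{equation}
The cohomology of $\bar\partial$ on $\witt_n$ consists of $W$ in degree $0$ and of
the $W$-module
\[
M=\rH^n_{\{0\}}(X,T)=\bigoplus_{a=1}^n
(z_1\cdots z_n)^{-1}\,\bbC[z_1^{-1},\ldots,z_n^{-1}]\,\partial_a
\]
in degree $n-1$.

There are two variants. Replacing $A$ by $\bbC[[z]]\otimes_{\bbC[z]}A$ gives the
algebra $\widehat{\witt}_n$ of the punctured formal disc. Replacing $A$ by the
Thom--Whitney complex of a finite affine cover of a Zariski open set $U\subset X$
gives a dg Lie algebra $\witt(U)$, which represents $R\Gamma(U,T)$.

For a dg Lie algebra $\fL$, the chain complex is $C_\bullet(\fL)=\Sym(\fL[1])$.
Homological degree $m$ means cohomological degree $-m$, and
$\rH^m(\fL)=\rH_m(\fL)^*$. Central extensions of $\fL$ by $\bbC$ are understood in
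the homotopy ($L_\infty$) sense. They are classified by $\rH^2(\fL)$.

\subsection{Known results}

Denote by $I^k$ the space of invariant polynomials of degree $k$ on $\Gl(n,\bbC)$,
that is, $I^k=\rH^{2k}(BU(n);\bbC)$.

Faonte, Hennion and Kapranov \cite{FHK} constructed central extensions of the
current algebras $\mathfrak{g}\otimes A$. Hennion and Kapranov \cite{HK} computed the
cohomology of the Lie algebra of vector fields on any smooth \textit{affine}
variety. Their answer is topological. Applied to $X\setminus\{0\}$, which is not
affine, it predicts
\begin{equation}\label{Expected}
\rH^2(\witt_n)\cong I^{n+1}.
\end{equation}
The cohomology and the central extensions of derived Lie algebras of vector fields
are discussed in Kapranov's lectures \cite{Kap}, which also report on work in
progress with Hennion and Khoroshkin. For cochains assumed in advance to be local,
see Williams \cite{Wil}. Gui and Williams \cite{GW} recently treated the central
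extensions for $n=2$. We know of no published proof of (\ref{Expected}) for any
$n\geq3$.

\subsection{The Main Theorem}

For $\xi=\sum\xi^a\partial_a$, let $J\xi=(\partial_b\xi^a)$ be the Jacobian matrix.
Put $\partial=\sum dz_a\,\partial_a$. Let $\Res$ be the functional on
$A^{n-1}dz_1\cdots dz_n$ which takes the coefficient of $(z_1\cdots z_n)^{-1}$ in
the cohomology class, extended by zero to the other bidegrees. To
$\vfi\in I^{n+1}$, viewed as a symmetric multilinear form, we attach the cochain
\begin{equation}\label{Gamma}
\gamma_\vfi(\xi_0,\ldots,\xi_n)=
\Res\;\vfi(J\xi_0,\partial J\xi_1,\ldots,\partial J\xi_n),
\end{equation}
with the usual Koszul signs. Its total degree is $(n+1)-(n-1)=2$.

\begin{thm}\label{Main}
For every $n\geq2$, one has
\[
\rH^m(\witt_n)=
\left\{
\begin{array}{lcl}
\bbC&,&\hbox{if}\quad m=0\\[4pt]
I^{n+1}&,&\hbox{if}\quad m=2\\[4pt]
0&,&\hbox{if}\quad m=1\ \hbox{or}\ m<0.
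\end{array}
\right.
\]
The isomorphism in degree two is $\vfi\mapsto[\gamma_\vfi]$. The same holds for the
continuous cohomology of $\widehat{\witt}_n$.
\end{thm}

The number of independent central charges is thus the number of partitions of
$n+1$, minus one. It equals $2,4,6,10$ for $n=2,3,4,5$. We also obtain a
multi-point version.

\begin{thm}\label{Open}
Let $U\subset X$ be a non-empty Zariski open set whose complement has exactly $k$
isolated points. Then $\rH^m(\witt(U))=0$ for $m=1$ and for $m<0$, and
\[
\rH^2(\witt(U))\cong(I^{n+1})^{\oplus k}.
\]
\end{thm}

\noindent
Both theorems are proved in Section \ref{Proof}. We do not compute the cohomology
in degrees $m\geq3$.

\subsection{Filtration with respect to a subalgebra}\label{Filtration}

Our first step resembles that of Lecomte and Ovsienko \cite{LO}. They compute the first
cohomology of vector fields with coefficients in differential operators by means of
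the filtration with respect to the projective subalgebra $\Sl(n+1)$. The cohomology
of the subalgebra is known, so what remains is a question about the quotient module.
Our filtration is given by the inclusion $W\subset\witt_n$.

Let $\fL$ be $\witt_n$ or $\witt(U)$. Let $F_q\subset C_\bullet(\fL)$ be spanned by
the products with at most $q$ factors outside $W$. These subcomplexes exhaust
$C_\bullet(\fL)$, and
\begin{equation}\label{Graded}
F_0=C_\bullet(W),\qquad
F_q/F_{q-1}=C_\bullet\big(W;\Sym^q((\fL/W)[1])\big).
\end{equation}
For $\fL=\witt_n$, the projection $\fL/W\to M[1-n]$ is a quasi-isomorphism of
complexes of $W$-modules. Put
\[
V_q=S^qM\quad\hbox{for $n$ even},\qquad V_q=\Lambda^qM\quad\hbox{for $n$ odd}.
\]
Then
\begin{equation}\label{Shift}
\rH_m(F_q/F_{q-1})=\rH_{m+q(n-2)}(W;V_q).
\end{equation}

This formula shows the difficulty of the case $n\geq3$. The space $\rH_2(\witt_n)$
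may receive a contribution from every $q$, and these contributions involve the
homology of $W$ in unbounded degrees. Our main step is to prove that (\ref{Shift})
vanishes for $m<2q$.

\section{Non-trivial cohomology classes}\label{Classes}

\subsection{Cohomology of formal vector fields}

Let $W'$ be the module of functionals on $W$ that depend on a finite jet at the
origin. We use the following two results on the continuous cohomology of the Lie
algebra $\widehat W$ of formal vector fields.

\begin{thm}\label{Known}
(i) {\rm (Gelfand and Fuchs, see \cite{Fuc})} $\rH^p(\widehat W)=0$ for
$1\leq p\leq2n$.

(ii) {\rm (\cite{GFF} for $q=1$, Khoroshkin \cite{Kho} in general)} For $q\geq1$,
the space $\rH^p(\widehat W,\Gl(n);S^qW')$ is isomorphic to $I^{n+q}$ if $p=2n$ and
is zero otherwise.
\end{thm}

By the Hochschild--Serre spectral sequence for $\Gl(n)$, the absolute cohomology in
(ii) also vanishes below degree $2n$, and agrees with the relative one in
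degree~$2n$.

The Euler field $\sum z_a\partial_a$ grades all these complexes by \textit{weight}.
The components of non-zero weight are acyclic, by the Cartan homotopy. In weight
zero, $C_\bullet(W;S^qW)$ is finite-dimensional and dual to the continuous cochain
complex. Therefore
\begin{equation}\label{Input}
\begin{array}{c}
\rH_1(W)=\rH_2(W)=0,\qquad \dim\rH_{2n}(W;W)=\dim I^{n+1},\\[6pt]
\rH_p(W;S^qW)=0\quad\hbox{for}\quad q\geq1,\ p<2n.
\end{array}
\end{equation}

\subsection{The residue cocycles}

It is proved in \cite{FHK} that
$(a_0,\ldots,a_n)\mapsto\Res\,\vfi(a_0,\partial a_1,\ldots,\partial a_n)$ is a
cocycle of total degree two on $\Gl(n)\otimes A$. The algebra $\witt_n$ acts on
$\Gl(n)\otimes A$ through $A$. This action preserves the cocycle, because the Lie
derivative of a form of top degree in $dz$ is $\partial$-exact and
$\Res\circ\partial=0$. Hence the cocycle extends by zero to
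$\witt_n\ltimes(\Gl(n)\otimes A)$. The map $\xi\mapsto(\xi,-J\xi)$ is a homomorphism
from $\witt_n$ to this semidirect product, and the pull-back of the cocycle is
$\pm\gamma_\vfi$. So $\gamma_\vfi$ is a cocycle.

\subsection{Non-triviality}

\begin{pro}\label{Injective}
If $\vfi\neq0$, then $\gamma_\vfi$ is not a coboundary.
\end{pro}

\begin{proof}
Suppose that it is a coboundary. We transfer this property to three other cocycles
in turn. Non-zero constant factors are ignored.

\medskip
(a) The cocycle $\gamma_\vfi$ vanishes on $F_0$. It induces on $F_1/F_0$ the class of
the cocycle $\beta\in C^n(W;M^*)$ given by
\[
\beta(\xi_1,\ldots,\xi_n)(\mu)=
\Res\,\vfi(J\mu,\partial J\xi_1,\ldots,\partial J\xi_n).
\]
Since $\rH^1(W)=0$, the map $\rH^2(F_1/F_0)\to\rH^2(F_1)$ is injective, so $\beta$ is
a coboundary. The residue identifies the graded dual of $M$ with the module
$\cT=\Omega^1\otimes\Omega^n$ of polynomial tensor fields. As $\beta$ has weight
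zero, it is a coboundary in $C^\bullet(W;\cT)$.

\medskip
(b) Let $\cB^k$ be the $W$-module of differential operators from vector fields to
$k$-forms, with polynomial coefficients. The de Rham complex of the ring of
differential operators is a resolution of $\Omega^n$. This gives an exact sequence
of $W$-modules
\begin{equation}\label{Spencer}
0\to\cB^0\stackrel{\partial}{\to}\cB^1\stackrel{\partial}{\to}\cdots
\stackrel{\partial}{\to}\cB^n\to\cT\to0,
\end{equation}
where the last map is integration by parts. It sends the cochain
$u\in C^n(W;\cB^n)$,
\[
u(\xi_1,\ldots,\xi_n):\ \eta\mapsto
\vfi(J\eta,\partial J\xi_1,\ldots,\partial J\xi_n),
\]
to $\beta$.

The cochain $u$ is a cocycle. Indeed, $\xi\mapsto\partial J\xi$ is a 1-cocycle with
values in tensor fields, namely the Lie derivative of the flat connection. The field
$\xi$ acts on the operator $\eta\mapsto J\eta$ by
$\eta\mapsto i_\eta\partial J\xi$. So the coboundary of $u$ is the contraction of
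$\eta$ with $\vfi(\partial J\xi_1,\ldots,\partial J\xi_{n+1})$. This is an
$(n+1)$-form on $\bbC^n$, hence zero.

By (a) and (\ref{Spencer}), $u$ is a coboundary in the total complex of
$C^\bullet(W;\cB^\bullet)$.

\medskip
(c) Write the differential of this total complex as $\delta_0+L+\partial$. Here $L$
is the term in which $W$ acts on the values of an operator, and $\delta_0$ consists
of the remaining Chevalley--Eilenberg terms. Let $\iota$ be the operator which
inserts a new argument of the cochain into the form and then skew-symmetrizes.
Cartan's formul{\ae} give
\[
e^{\iota}(\delta_0+\partial)e^{-\iota}=\delta_0+L+\partial .
\]
Therefore, applying $e^{-\iota}$ and then evaluating the $0$-form component at the
origin is a morphism of complexes to $C^\bullet(W;W')$. It sends $u$ to
\[
\omega=\vfi(j,\Theta,\ldots,\Theta)\in C^{2n}(W;W'),
\]
where $j(\eta)=J\eta(0)$ and
$\Theta(\xi,\eta)=(i_\xi\partial J\eta-i_\eta\partial J\xi)(0)$. The cocycle
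$\omega$ has weight zero and is relative to $\Gl(n)$. It follows that its class in
$\rH^{2n}(\widehat W,\Gl(n);W')$ is zero.

\medskip
(d) Consider the $\Gl(n)$-basic part of the Weil algebra $\Lambda W'\otimes SW'$, in
which the generators of $SW'$ have degree two. The projection $-j$ is a connection,
and the Chern--Weil map identifies $\bigoplus I^k$ with the cohomology of this
complex (H.~Cartan, see \cite{GS}). Up to the signs of the two terms, the curvature
is $\Theta+j$, with $\Theta\in\Lambda^2W'\otimes\Gl(n)$ and
$j\in S^1W'\otimes\Gl(n)$.

Filter the complex by the degree $q$ in $SW'$. The $q$-th quotient has cohomology
$\rH^p(\widehat W,\Gl(n);S^qW')$ in total degree $p+2q$. One has
$\vfi(\Theta,\ldots,\Theta)=0$, since each of the $n+1$ factors contains one of the
$n$ functionals $\xi\mapsto\xi^a(0)$. So the characteristic cocycle of $\vfi$ lies in
filtration one, with leading term $\omega$. By (c), it is cohomologous to a cocycle
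of filtration two. Its total degree is $2n+2$, and in this degree the quotients with
$q\geq2$ have no cohomology, by Theorem \ref{Known}(ii). The characteristic class is
therefore zero, and $\vfi=0$.
\end{proof}

\section{Homology with coefficients in the polar parts}\label{Vanishing}

This section is devoted to the following

\begin{thm}\label{VanThm}
For every $q\geq1$, one has $\rH_p(W;V_q)=0$ if $p<nq$. Moreover,
$\rH_n(W;M)\cong\rH_{2n}(W;W)$.
\end{thm}

The modules $S^qW$ and $V_q$ come from one sheaf on $X^q$. The first comes from its
global sections, the second from its local cohomology at the origin. We compare them
by stratifying $X^q$ by the diagonals. Such stratifications, and the use of induced
$\cD$-modules, are familiar from the theory of factorization algebras; see
\cite{HK}.

\subsection{Modules supported at distinct points}

Call a $W$-module \textit{admissible at} $x\in X$ if the Euler field centered at $x$
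is diagonalizable on it, with finite-dimensional eigenspaces and with integer
eigenvalues bounded from above. For example, let $V_q(x)$ be the translate of $V_q$
to $x$. It is admissible at $x$ and has the same homology as $V_q$.

\begin{pro}\label{Points}
Let $x_1,\ldots,x_r$ be distinct points and let $N_i$ be admissible at $x_i$. If
$\rH_p(W;N_i)=0$ for $p<c_i$, then
\[
\rH_p(W;N_1\otimes\cdots\otimes N_r)=0\qquad\hbox{for}\quad p<c_1+\cdots+c_r.
\]
\end{pro}

\noindent
The proof is given in the Appendix.

\subsection{A complex of modules over differential operators}

Fix $q\geq1$. Put $Y=X^q$ and $\cF=T^{\boxtimes q}$, with the permutation action of
the symmetric group $\fS_q$. We identify quasi-coherent sheaves on $Y$ with their
modules of sections. A field $\xi\in W$ defines the diagonal field $\xi^Y$ on $Y$.
For a left $\cD_Y$-module $\cN$, the formula
\[
\xi(f\otimes\nu)=L_\xi f\otimes\nu+f\otimes\xi^Y\nu
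\]
makes $\cF\otimes_\cO\cN$ a $W$-module. For a locally closed subset $S\subset Y$, put
\[
\Phi(S)=C_\bullet(W;\cF\otimes_\cO R\Gamma_S\cO_Y),
\]
where $C_p$ is placed in cohomological degree $-p$. If $S_0$ is closed in $S$, there
is an exact triangle
\begin{equation}\label{Triangle}
\Phi(S_0)\to\Phi(S)\to\Phi(S\setminus S_0).
\end{equation}
Clearly,
\begin{equation}\label{Global}
\rH^m\Phi(Y)^{\fS_q}=\rH_{-m}(W;S^qW).
\end{equation}

Let $y\in Y$ have distinct coordinates $x_1,\ldots,x_r$, with multiplicities
$q_1,\ldots,q_r$. Its stabilizer is $G=\prod\fS_{q_i}$. The local cohomology of
$\cF$ at $y$ is the tensor product of $q$ translates of $M[-n]$, and $G$ permutes
the factors with Koszul signs. Hence
\begin{equation}\label{Local}
\rH^m\Phi(y)^G=\rH_{nq-m}\big(W;V_{q_1}(x_1)\otimes\cdots\otimes V_{q_r}(x_r)\big).
\end{equation}
In particular, the first assertion of Theorem \ref{VanThm} says that
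$\rH^m\Phi(0)^{\fS_q}=0$ for $m>0$.

All the complexes $\Phi(S)$ are obtained from
\[
\cE=C_\bullet(W;\cF\otimes_\cO\cD_Y),
\]
which is an $\fS_q$-equivariant complex of free right $\cD_Y$-modules. We use the
standard operations on algebraic $\cD$-modules \cite{HTT}, in their form for right
modules. For a smooth variety $S$, put
$\DR(S,-)=R\Gamma(S,-\otimes^L_{\cD_S}\cO_S)$. On a single module, this functor is
the hypercohomology of a complex of quasi-coherent sheaves in degrees
$-\dim S,\ldots,0$. If $i_S$ is the inclusion of a smooth locally closed subvariety
of $Y$, then $R\Gamma_S\cE=i_{S*}i_S^!\cE$, and so
\begin{equation}\label{PhiDR}
\Phi(S)=\DR(S,i_S^!\cE).
\end{equation}
For a closed embedding of codimension $c$ and an $\cO$-flat module, $i^!$ is the
ordinary restriction, twisted by the determinant of the normal bundle and placed in
degree $c$. All these functors have finite amplitude. Their spectral sequences
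therefore converge, although $\cE$ is only bounded from above.

\subsection{Restriction to a stratum}

A partition of $\{1,\ldots,q\}$ into $r$ blocks defines a stratum $S\subset Y$,
isomorphic to the space of $r$ distinct points of $X$. Its closure $\bar S=X^r$ is a
linear subspace. The group $G$ preserving each block fixes $\bar S$ pointwise. The
coordinates $x_1$ and $x_i-x_1$ give a decomposition $S=X\times S'$, with $S'$ open
in $\bbC^{n(r-1)}$. Let $\cH^j_S$ be the cohomology sheaves of $i_S^!\cE$. The group
$G$ acts on them $\cD_S$-linearly.

\begin{lem}\label{Smooth}
(i) The module $\cH^j_S$ is a filtered union of vector bundles with flat
connection.

(ii) There is a $G$-equivariant isomorphism $\cH^j_S\cong\Omega^n_X\boxtimes\cG^j$,
where $\cG^j$ is a right $\cD_{S'}$-module.
\end{lem}

\begin{proof}
Call a \textit{shear} a field $\xi=f\partial_v$, where $v\in\bbC^n$ and $f$ is a
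polynomial with $\partial_vf=0$. A shear is divergence-free and generates an
algebraic action of the additive group. We claim that it acts locally nilpotently on
the cohomology of $i_{\bar S}^!\cE$, through the field
$\xi^{\bar S}\in\cD_{\bar S}$.

Let $\rho_\xi$ be the natural action of $\xi$ on
$\Lambda^\bullet W\otimes\cF\otimes\cD_Y$, in which $\xi$ acts on $\cD_Y$ by the
commutator with $\xi^Y$. It is locally nilpotent. The action of $\xi$ on the chain
complex $\cE$ is the sum of $\rho_\xi$ and of right multiplication by $\xi^Y$. This
sum is null-homotopic, and the homotopy $\xi\wedge$ is $\cD_Y$-linear.

Up to a shift and a constant line, $i_{\bar S}^!\cE=\cE/\cE\mathcal{I}$, where
$\mathcal{I}$ is the ideal of $\bar S$. Since $\xi^Y$ is tangent to $\bar S$, all
the above operators descend to this quotient. On its cohomology, right
multiplication by $\xi^Y$ equals $-\rho_\xi$ and is locally nilpotent. In linear
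coordinates adapted to $\bar S$, one sees that right multiplication by $\xi^Y$
differs from the action of $\xi^{\bar S}$ by the function
$\mathrm{div}\,\xi^{\bar S}-\mathrm{div}\,\xi^Y|_{\bar S}$. This function is zero,
which proves the claim.

It follows that the symbols of all the $\xi^{\bar S}$ vanish on the characteristic
variety of any cyclic submodule of the cohomology. These fields span the tangent
space of $S$ at each point $(x_1,\ldots,x_r)$. Indeed, $n\geq2$, so for generic $v$
the $x_i$ have distinct images in $\bbC^n/\bbC v$, and the values $f(x_i)$ are
arbitrary. Over $S$, the characteristic variety thus lies in the zero section, and
the cyclic submodule is a vector bundle with flat connection. This proves (i).

Constant fields are shears, so the derivatives along the factor $X$ act locally
nilpotently. A module over the Weyl algebra of $X$ with this property is freely
generated over $\cO(X)$ by the joint kernel of the derivatives. This gives (ii).
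\end{proof}

By (i), the sheaves $\cH^j_S$ are $\cO_S$-flat. So the spectral sequence for the
restriction to a point $y\in S$ degenerates, and there is a $G$-equivariant
isomorphism
\begin{equation}\label{Fiber}
\big(\hbox{fiber of $\cH^j_S$ at $y$}\big)\cong\rH^{j+nr}\Phi(y).
\end{equation}
A morphism of vector bundles with flat connection has constant rank. Hence
$(\cH^j_S)^G$ vanishes as soon as its fiber at one point does.

\begin{lem}\label{Bounds}
Suppose that $\rH^m\Phi(y)^G=0$ for $m>0$ at a point $y\in S$. Then:

(i) $\rH^m\Phi(R)^G=0$ for $m>0$, for every closed subset $R\subset S$;

(ii) if $r\geq2$, then $\rH^m\Phi(S)^G=0$ for $m\geq-2n$.
\end{lem}

\begin{proof}
By (\ref{Fiber}), one has $(\cH^j_S)^G=0$ for $j>-nr$.

(i) By (\ref{Triangle}), it suffices to consider a smooth locally closed subvariety
$R\subset S$ of pure dimension $e$. By flatness, the $G$-invariant cohomology of
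$i_R^!\cE$ lies in degrees at most $-nr+(nr-e)=-e$. The functor $\DR(R,-)$ raises
degrees by at most $e$.

(ii) The complex $\DR(X,\Omega^n_X)$ has one-dimensional cohomology, in degree $-n$.
The variety $S'$ is open in an affine space of dimension $e=n(r-1)$. A
quasi-coherent sheaf on $S'$ has no cohomology in degrees $\geq e$: it extends to
the affine space, and local cohomology there vanishes in degrees $>e$. By Lemma
\ref{Smooth}(ii), the functor $\DR(S,-)$ thus takes $(\cH^j_S)^G$ to a complex with
cohomology in degrees at most $-n+e-1$. So $\rH^m\Phi(S)^G$ vanishes for
\[
m>-nr-n+n(r-1)-1=-2n-1. \qedhere
\]
\end{proof}

Consider now the small diagonal $\Delta\cong X$, for which $r=1$ and $S'$ is a
point. Lemma \ref{Smooth}(ii) and (\ref{Fiber}) give, $\fS_q$-equivariantly,
\begin{equation}\label{Diagonal}
\cH^j_\Delta\cong\Omega^n_X\otimes\rH^{j+n}\Phi(0),\qquad
\rH^m\Phi(\Delta)\cong\rH^{m+2n}\Phi(0).
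\end{equation}

\subsection{Proof of Theorem \ref{VanThm}}

We argue by induction on $q$. Let $S$ be a stratum with $r\geq2$ blocks. Each block
has fewer than $q$ elements. The induction hypothesis, Proposition \ref{Points} and
(\ref{Local}) give $\rH^m\Phi(y)^G=0$ for $m>0$ and $y\in S$. So Lemma
\ref{Bounds}(ii) applies to $S$.

Filter $Y\setminus\Delta$ by the number of distinct coordinates. Each step is a
disjoint union of strata, permuted by $\fS_q$. An $\fS_q$-invariant class on this
union has a $G$-invariant component on each stratum. Therefore
\[
\rH^m\Phi(Y\setminus\Delta)^{\fS_q}=0\qquad\hbox{for}\quad m\geq-2n.
\]
For $q=1$ this holds trivially, since $Y=\Delta$.

Consider the exact sequence
\[
\rH^{m-1}\Phi(Y\setminus\Delta)^{\fS_q}\to\rH^m\Phi(\Delta)^{\fS_q}
\to\rH^m\Phi(Y)^{\fS_q}
\]
for $m>-2n$. The first term is zero, as we have just seen. The last is zero by
(\ref{Global}) and (\ref{Input}). So the middle term vanishes, and (\ref{Diagonal})
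gives $\rH^m\Phi(0)^{\fS_q}=0$ for $m>0$. By (\ref{Local}), this is the first
assertion.

For $q=1$, formul{\ae} (\ref{Global}), (\ref{Diagonal}) and (\ref{Local}) give
\[
\rH_{2n}(W;W)=\rH^{-2n}\Phi(\Delta)\cong\rH^0\Phi(0)=\rH_n(W;M).
\]
This completes the proof of Theorem \ref{VanThm}. \qed

\section{Proof of Theorems \ref{Main} and \ref{Open}}\label{Proof}

\subsection{The case of $\bbC^n\setminus\{0\}$}\label{Punctured}

Let $\fL=\witt_n$. By (\ref{Shift}) and Theorem \ref{VanThm},
\begin{equation}\label{Connective}
\rH_m(F_q/F_{q-1})=0\qquad\hbox{for}\quad m<2q.
\end{equation}
Homology commutes with filtered unions, so $C_\bullet(\fL)/F_1$ has no homology in
degrees $m\leq3$. Hence $\rH_m(\fL)=\rH_m(F_1)$ for $m\leq2$.

The complex $F_0$ has homology $\bbC$ in degree zero and no other homology in
degrees $m\leq2$, by (\ref{Input}). The long exact sequence of the pair $(F_1,F_0)$
now gives the assertions for $m\leq1$, and
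\begin{equation}\label{Two}
\rH_2(\fL)\cong\rH_2(F_1/F_0).
\end{equation}
The right-hand side is $\rH_n(W;M)$. By Theorem \ref{VanThm} and (\ref{Input}), it
has the dimension of $I^{n+1}$. The map $\vfi\mapsto[\gamma_\vfi]$ is injective by
Proposition \ref{Injective}, so it is an isomorphism.

\subsection{The punctured formal disc}

Let $\fL_{\leq s}\subset\witt_n$ consist of the elements whose coefficients have
denominator $(z\cdot w)^s$. This is a finitely generated graded $\bbC[z]$-module. A
cochain on $\widehat{\witt}_n$ is continuous if, for all $p$ and $s$, its $p$-linear
component is $z$-adically continuous on the completion of $(\fL_{\leq s})^p$.

The continuous cochains are therefore those cochains on $\witt_n$ which have only
finitely many non-zero weight components on each $(\fL_{\leq s})^p$. They form a
subcomplex containing all cochains of weight zero. This subcomplex is stable under
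the Cartan homotopy, which contracts with the Euler field and divides by the weight.
So both complexes have the cohomology of their common part of weight zero, and the
$\gamma_\vfi$ belong to this part. Theorem \ref{Main} follows. \qed

\subsection{The general case}

Let $\fL=\witt(U)$ and $Z=X\setminus U$. Then $(\fL/W)[1]$ is quasi-isomorphic to
$T\otimes R\Gamma_Z\cO_X[2]$. By (\ref{Graded}) and the K\"unneth formula,
\[
\rH_m(F_q/F_{q-1})=\rH^{2q-m}\Phi(Z^q)^{\fS_q}.
\]
Theorem \ref{VanThm}, Proposition \ref{Points} and (\ref{Local}) show that the
hypothesis of Lemma \ref{Bounds} holds on every stratum $S$. Apply part (i) of that
lemma to $Z^q\cap S$, and filter $Z^q$ by the number of distinct coordinates. This
proves (\ref{Connective}) for $\fL$. The vanishing assertions and (\ref{Two}) follow
as in Section \ref{Punctured}.

It remains to compute $\rH^0\Phi(Z)$ for $q=1$. By (\ref{Diagonal}) and the
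comparison of algebraic de Rham cohomology with singular cohomology, there is a
spectral sequence
\[
\rH^{a+2n}_Z(X;\bbC)\otimes\rH^b\Phi(0)\Rightarrow\rH^{a+b}\Phi(Z).
\]
Its terms vanish unless $a\leq0$ and $b\leq0$. Thus
$\rH^0\Phi(Z)=\rH^{2n}_Z(X;\bbC)\otimes\rH_n(W;M)$. The first factor is the
Borel--Moore homology of $Z$ in degree zero. Its dimension is the number of compact
connected components of $Z$. Since $Z$ is affine, these are its $k$ isolated points.
Theorem \ref{Open} follows. \qed

\section{Appendix: filtration of cochains by supports}

We prove Proposition \ref{Points} by an algebraic form of the diagonal filtration of
Gelfand and Fuchs (see \cite{Fuc}, and \cite{HK} for the algebraic setting). The
algebraic dual of a module of sections takes the place of the space of
distributions. Put $\Sigma=\{x_1,\ldots,x_r\}$.

\subsection{Reduction to finite-dimensional coefficients}

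Let $N_i^{(j)}\subset N_i$ be the sum of the eigenspaces of the Euler field at $x_i$
with eigenvalues $\geq-j$. It is finite-dimensional, $W$ maps it into $N_i^{(j+1)}$,
and this action depends only on a finite jet at $x_i$. Put
$N^{(j)}=\bigotimes_iN_i^{(j)}$ and
\[
\bC^p_j=\Hom(\Lambda^pW\otimes N^{(j)},\bbC).
\]
The coboundary maps $\bC^p_{j+1}$ to $\bC^{p+1}_j$. So the towers
$\bC^p=\{\bC^p_j\}_j$ form a complex $\bC$ in the abelian category of pro-vector
spaces. A tower is zero in this category when, for each $j$, the transition map to
level $j$ from some higher level is zero.

If $\rH^p(\bC)=0$, then, by duality, the $p$-cycles with coefficients in $N^{(j)}$
become boundaries with coefficients in a larger $N^{(j')}$. It therefore suffices to
prove that $\rH^p(\bC)=0$ for $p<\sum c_i$.

\subsection{The filtration and its quotients}

Put $E_p=\Hom_\bbC(W^{\otimes p},\bbC)$. Since $W^{\otimes p}$ is a free
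$\cO(X^p)$-module, $E_p$ is an injective one. For a closed set $Z\subset X^p$, let
$\Gamma_ZE_p$ be the submodule of elements killed by a power of the ideal of $Z$. It
is again injective, and the associated sheaf is flasque
\cite[III.3.2 and III.3.4]{Har}.

Let $Z_{p,s}\subset X^p$ be the closed set of tuples with at most $s$ distinct
coordinates outside $\Sigma$. Let $\bC^p_{\leq s}\subset\bC^p$ consist of the
cochains lying in $\Gamma_{Z_{p,s}}E_p\otimes(N^{(j)})^*$.

Each term of the coboundary is a differential operator along an embedding
$X^p\to X^{p+1}$. For a bracket term, the embedding repeats one coordinate. For an
action term, it inserts a point of $\Sigma$. Such operators extend to the associated
sheaves and do not enlarge supports. Both kinds of embedding preserve the number of
distinct coordinates outside $\Sigma$. So the $\bC_{\leq s}$ are subcomplexes, and
$\bC^p_{\leq s}=\bC^p$ for $s\geq p$.

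\begin{lem}\label{Product}
For each $s\geq1$, there is a complex of vector spaces $D_s$, in non-negative
degrees, such that $\bC_{\leq s}/\bC_{\leq s-1}\cong D_s\otimes\bC_{\leq0}$.
\end{lem}

\begin{proof}
By flasqueness, $\Gamma_{Z_{p,s}}E_p/\Gamma_{Z_{p,s-1}}E_p$ is the space of sections
of the sheaf of $E_p$ over $X^p\setminus Z_{p,s-1}$ with support in $Z_{p,s}$.

The set $Z_{p,s}\setminus Z_{p,s-1}$ is a disjoint union of open and closed pieces.
A piece is specified by saying which coordinates equal $x_1$, which equal $x_2$, and
so on, and which lie outside $\Sigma$. Indeed, in a specialization which moves a
further coordinate into $\Sigma$, either the number of distinct coordinates outside
$\Sigma$ drops, or it had to exceed $s$ before.

Consider a piece with $a$ coordinates outside $\Sigma$, the other $b=p-a$ forming a
point $x\in\Sigma^b$. The quotients of $W^{\otimes b}$ by the powers of the ideal of
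$x$ are finite-dimensional. Hence
\[
\Gamma_{X^a\times\{x\}}E_p=E_a\otimes\Gamma_{\{x\}}E_b.
\]
So the sections supported on this piece form the space
$\widetilde D^a_s\otimes\Gamma_{\{x\}}E_b$. Here $\widetilde D^a_s$ is the space of
sections of the sheaf of $E_a$ over $X^a\setminus Z_{a,s-1}$ which are supported on
the tuples in $(X\setminus\Sigma)^a$ with exactly $s$ distinct coordinates.

Let $D_s^a$ be the skew-symmetric part of $\widetilde D^a_s$. Taking skew-symmetric
parts in the sum over all pieces, we obtain
\[
\bC^p_{\leq s}/\bC^p_{\leq s-1}=\bigoplus_{a+b=p}D^a_s\otimes\bC^b_{\leq0}.
\]
The bracket terms that repeat a coordinate outside $\Sigma$ act on the first factor
only, and define its differential. The other bracket terms and all the action terms
act on the second factor only, and form the differential of $\bC_{\leq0}$.
\end{proof}

\subsection{Proof of Proposition \ref{Points}}

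Let $W'_i$ be the space of functionals on $W$ that depend on a finite jet at $x_i$.
The complex $\bC_{\leq0}$ is the tensor product over $i$ of the complexes
\[
\big\{\Lambda^\bullet W'_i\otimes(N_i^{(j)})^*\big\}_j.
\]
The Cartan homotopy for the Euler field at $x_i$ retracts the $i$-th factor onto its
part of weight zero. In each degree this part is a tower of finite-dimensional
spaces. It is dual to an increasing family whose union is the weight zero part of
$C_\bullet(W;N_i)$. The K\"unneth formula and the hypothesis on the $N_i$ therefore
give
\[
\rH^p(\bC_{\leq0})=0\qquad\hbox{for}\quad p<c_1+\cdots+c_r.
\]
By Lemma \ref{Product}, the same vanishing holds for each quotient
$\bC_{\leq s}/\bC_{\leq s-1}$. The filtration is finite in each degree, so it holds
for $\bC$. \qed

\end{document}
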